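\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ho}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\rn}[1]{\textup{(\textsc{#1})}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\emp}{\mathsf{empty}}
\newcommand{\any}{{-}}
\newcommand{\with}[2]{\mathtt{with}\ #1\ \mathtt{do}\ #2\ \mathtt{od}}
\newcommand{\resource}[2]{\mathtt{resource}\ #1\ \mathtt{do}\ #2\ \mathtt{od}}
\newcommand{\while}[2]{\mathtt{while}\ #1\ \mathtt{do}\ #2\ \mathtt{od}}
\newcommand{\alloc}[1]{\mathtt{alloc}(#1)}
\newcommand{\dealloc}[1]{\mathtt{dealloc}(#1)}
\newcommand{\skp}{\mathtt{skip}}
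\newcommand{\acq}{\mathsf{acq}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\decl}{\mathsf{decl}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\asem}[1]{\mathcal A\llbracket #1\rrbracket}
\newcommand{\nsem}[1]{\mathcal N\llbracket #1\rrbracket}
\newcommand{\osem}[2]{\mathcal W\llbracket #1\rrbracket_{#2}}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\Lg}{\mathrm L}
\newcommand{\sub}[1]{{\downarrow}#1}
\newcommand{\gain}[1]{\mathbin{\triangleright_{#1}}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\pput}{\mathit{put}}
\newcommand{\gget}{\mathit{get}}

\title{Conjunction and Independence in Concurrent Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The soundness and separation theorems of Hayman and Winskel are extended to a
concurrent separation logic with arbitrary resource invariants. The conjunction
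rule is retained, under a side condition that is vacuous for precise
invariants. The condition is shown to be necessary as well as sufficient for
soundness whenever the permitted invariants, or the permitted postconditions,
have a natural closure property. Explicit criteria follow. In particular, we
determine exactly which postconditions may be conjoined whatever the
invariants, and show that every imprecise invariant makes unrestricted
conjunction unsound. The logic proves a closed program that cannot be proved
under the earlier restrictions on the rule, even when these are combined.
\end{abstract}

\section{Introduction}

Hoare proposed that the data protected by a critical region be described by an
invariant, which a process may assume on entry and must restore on exit
\cite{hoare}. In O'Hearn's concurrent separation logic \cite{ohearn} the
invariant has a second task: it says which part of the heap changes owner. If
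several parts of the heap satisfy it, two proofs of one process may disagree
about what the process owns. Reynolds noticed that this is at odds with the
conjunction rule (see \cite{ohearn}). With the invariant $\top$ for $r$, both
\[
\ho{\ell\mapsto0}{\with r\skp}{\ell\mapsto0}
\quad\text{and}\quad
\ho{\ell\mapsto0}{\with r\skp}{\emp}
\]
are derivable, and the conjunction of the two postconditions is false.

Brookes' soundness proof \cite{brookes} therefore takes invariants to be
\emph{precise}, so that no heap has two subheaps satisfying the same invariant.
Under this hypothesis Hayman and Winskel \cite{hw} prove the logic sound in a
Petri net model. They also prove a separation theorem: parallel events of a
proved process are independent, apart from specified interactions through
allocation and resources. They close by asking whether precision is necessary.
Gotsman, Berdine and Cook \cite{gbc} and Vafeiadis \cite{vafeiadis} later
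showed that it can be dropped if the conjunction rule is dropped too. Thus the
rule is usually allowed only where the invariants in scope are precise
\cite{vafeiadis,ms17,ms18}. A further known variant has supported invariants
and intuitionistic assertions \cite{oyr,brookes}.

These are sufficient conditions. Our aim is to find where the boundary lies. We
give a side condition for the conjunction rule, which says that transfers of
ownership distribute over the two postconditions. We prove soundness and
separation under it (Theorems \ref{thm:game} and \ref{thm:sep}). We then prove
the converse (Theorem \ref{thm:exact}): given a closure property of either the
invariants or the postconditions, any failure of the condition yields a
derivation of a false partial correctness assertion.

The condition often takes a simple form. Two postconditions may be conjoined
\emph{whatever the invariants} if, and only if, the formula
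\begin{equation}\label{eq:free}
\bigl((\psi_1\land\lnot\psi_2)*\top\bigr)\land
\bigl((\psi_2\land\lnot\psi_1)*\top\bigr)
\end{equation}
is unsatisfiable. This is so when $\psi_1\lor\psi_2$ is precise, so precision
may be moved from the invariants to the postconditions. At the other extreme,
all postconditions may be conjoined if, and only if, all invariants are
precise. These are the two ends of a family of sound logics, in none of which
can either an invariant or a pair of postconditions be added (Theorem
\ref{thm:cong}).

The reason for soundness is that ownership need only be assigned to one run at
a time. When a process leaves a critical region, what it gives up may be chosen
in the light of the rest of the run. We make this formal with a variant of the
games of Melli\`es and Stefanesco \cite{ms17}. Section \ref{sec:example} shows
that the freedom has consequences even for closed programs.

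\section{Terms and process models}

We recall what we need from \cite{hw}. The sets $\mathsf{Loc}$ of locations and
$\mathsf{Res}$ of resources are infinite, and the values include the locations,
$0$ and $1$. A \emph{heap} is a finite partial function from locations to
values, regarded as a set of \emph{cells} $\ell\mapsto v$. Two heaps are
\emph{compatible} if their union is a heap. We write $D\cdot D'$ for the union
when the domains are disjoint. Terms are given by
\begin{align*}
t::={}&\alpha\mid\alloc\ell\mid\dealloc\ell\mid t;t\mid t\parallel t\mid
\alpha_1.t+\alpha_2.t\mid\while bt\\
&\mid\resource wt\mid\with rt\mid\with wt,
\end{align*}
where $r$ is a resource and $w$ a resource variable. We write $\res(t)$ for the
set of resources occurring in $t$. An action $\alpha$ denotes a set
$\asem\alpha$ of pairs of heaps with equal domains. We assume that the actions
include $\skp$, the assignments $[\ell]:=v$ and $[\ell]:=[\ell']$, and the
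guards $[\ell]=v$, $[\ell]=[\ell']$ and $[\ell]\neq[\ell']$. A guard waits
until it is true.

A closed term $t$ denotes a Petri net $\nsem t$. Its conditions are
\emph{control conditions} and \emph{state conditions}. The latter record the
heap, the current locations and resources, and the available resources. Events
are \emph{independent} if they share no pre- or postcondition, and
\emph{control-independent} if they share no control condition.

A \emph{heap event} $e$ consumes a heap $e^-$ and produces a heap $e^+$:
\[
\begin{array}{llll}
&e^-&e^+\\\hline
\alpha&D_1&D_2&(D_1,D_2)\in\asem\alpha\\
\alloc\ell&\{\ell\mapsto v\}&\{\ell\mapsto\ell',\ell'\mapsto v'\}&\ell\neq\ell'\\
\dealloc\ell&\{\ell\mapsto\ell',\ell'\mapsto v'\}&\{\ell\mapsto\ell'\}&\ell\neq\ell'.
\end{array}
\]
It takes a heap $H\supseteq e^-$ to $(H\setminus e^-)\cdot e^+$, provided this
is defined. The other events act on a resource. The event $\decl(r)$ makes a
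non-current resource current and available, and $\fin(r)$ does the reverse. The
event $\acq(r)$ makes an available resource unavailable, and $\rel(r)$ does the
reverse.

A \emph{control run} is a run from the initial control marking in which state
conditions are ignored. An event is \emph{control-enabled} after such a run if
it extends it. The run is \emph{complete} if it reaches the terminal control
marking, where no event is control-enabled.

\begin{lem}[{\cite[Section 3.8]{hw}}]\label{lem:runs}
Up to tagging and gluing of control conditions, control runs are as follows. A
complete run of an action, allocation or disposal is one of its events. A run
of $t_1\parallel t_2$ interleaves runs of $t_1$ and $t_2$, and is complete when
both are. A run of any other term passes through the following \emph{phases},
completing each before starting the next, and may stop at any point:
\[
\begin{array}{ll}
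t_1;t_2&t_1,\ t_2\\
\alpha_1.t_1+\alpha_2.t_2&\alpha_i,\ t_i\quad\text{for some }i\\
\while b{t_0}&b,\ t_0,\ \ldots,\ b,\ t_0,\ \lnot b\\
\with r{t_0}&\acq(r),\ t_0,\ \rel(r)\\
\resource w{t_0}&\decl(r),\ [r/w]t_0,\ \fin(r)\quad\text{for some }r.
\end{array}
\]
\end{lem}

An execution of the fourth construct will be called a \emph{region} for $r$,
and one of the fifth a \emph{scope} for $r$. It is \emph{open} between its
first and last events. If $r\notin\res(t)$, every event on $r$ belongs to a
scope for $r$.

\begin{lem}\label{lem:indep}
Let $e_1,e_2$ be control-independent events of $\nsem t$, where $e_1$ is
control-enabled after some run and $e_2$ is control-enabled either just before
or just after $e_1$. Then $e_2$ is control-enabled before $e_1$. Moreover,
either $t$ is a parallel composition and the events come from different sides,
or they are control-independent events of one side or of one phase.
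\end{lem}
\begin{proof}
The event $e_1$ does not affect the control conditions of $e_2$, which gives
the first claim. Suppose that $t$ is not a parallel composition. By Lemma
\ref{lem:runs}, events that are control-enabled together extend the same phase,
unless they are alternative guards, alternative declarations, or the events of
a primitive term. Such alternatives have the same nonempty set of pre-control
conditions, so they are not control-independent. Finally, events that share a
control condition still share one after tagging and gluing.
\end{proof}

\section{Separation logic}

We use the heap logic of \cite{hw}, with $\mapsto$, $*$, $\emp$, equality, the
classical connectives and quantifiers. A heap satisfies $\phi*\psi$ if it is
$D\cdot D'$ with $D\models\phi$ and $D'\models\psi$. We identify closed
formul\ae{} that have the same models. Every finite or cofinite set of heaps is
defined by a formula. A heap $D$ stands for the formula whose only model is
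$D$, and $\sub H$ for the formula whose models are the subheaps of $H$.

A formula is \emph{precise} if every heap contains at most one of its models,
and \emph{supported} if every heap that contains a model contains a least one.
It is \emph{intuitionistic} if every heap containing a model is a model.

A process that is to own a model of $\psi$ after giving up a model of $\chi$
must first own a model of $\chi*\psi$. For receiving a model of $\chi$ when the
whole heap is $H$, the corresponding formula is $\chi\gain H\psi$:
\[
P\models\chi\gain H\psi\quad\text{iff}\quad
P\cdot E\models\psi\text{ for all }E\models\chi
\text{ with }P\cdot E\text{ defined and contained in }H.
\]
This set of heaps is cofinite, so no new connective is needed.

\begin{defi}[Transfer]
Let $\X$ be a set of formul\ae. A \emph{transfer over $\X$} is a finite
composite $T$ of operators $\chi*(-)$ and $\chi\gain H(-)$, where each $H$ is a
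heap and each $\chi$ is a member of $\X$ or a single heap. It
\emph{distributes over} the pair $(\psi_1,\psi_2)$ if
\[
T\psi_1\land T\psi_2\implies T(\psi_1\land\psi_2).
\]
The pair is \emph{$\X$-distributive} if every transfer over $\X$ distributes
over it.
\end{defi}

The reverse implication always holds, since transfers are monotone. A set $\CC$
of pairs is \emph{closed under transfers over $\X$} if it contains
$(T\psi_1,T\psi_2)$ for every $(\psi_1,\psi_2)\in\CC$ and every such $T$.

\begin{lem}\label{lem:onestep}
Suppose that $\CC$ is closed under transfers over $\X$, and that $\chi*(-)$
distributes over every pair in $\CC$ for every $\chi\in\X$. Then every pair in
$\CC$ is $\X$-distributive.
\end{lem}
\begin{proof}
The operators $\chi\gain H(-)$, and $D*(-)$ for a single heap $D$, distribute
over all pairs. Use induction on the length of the transfer, removing its
outermost operator.
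\end{proof}

\begin{exa}\label{exa:known}
If all members of $\X$ are precise, every pair is $\X$-distributive. If all are
supported, every pair of intuitionistic formul\ae{} is $\X$-distributive. For
the latter, note that transfers take intuitionistic formul\ae{} to
intuitionistic ones. If $K\models\chi*\psi_i$ for both $i$, removing from $K$
its least model of $\chi$ leaves a model of both $\psi_i$.
\end{exa}

An \emph{environment} $\Gamma$ assigns arbitrary formul\ae{}, its invariants,
to finitely many resources. We speak of transfers over $\Gamma$ and
$\Gamma$-distributive pairs with reference to this set of invariants. In every
judgement $\Gamma\vdash\ho\phi t\psi$, the term is closed and
$\res(t)\subseteq\dom\Gamma$. The rules are in Figure \ref{fig:rules}.

\begin{figure}[t]
\hrule\small
\begin{gather*}
\rn{L-Act}\ \frac{\begin{array}{c}
\text{for all }D\models\phi\text{ and }(D_1,D_2)\in\asem\alpha
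\text{ with }D_1,D\text{ compatible:}\\
D_1\subseteq D\text{ and }(D\setminus D_1)\cdot D_2\models\psi\end{array}}
{\ho\phi\alpha\psi}\\[4pt]
\rn{L-Alloc}\ \ho{\ell\mapsto\any}{\alloc\ell}{\exists x.\,\ell\mapsto x*x\mapsto\any}\\
\rn{L-Dealloc}\ \ho{\exists x.\,\ell\mapsto x*x\mapsto\any}{\dealloc\ell}{\exists x.\,\ell\mapsto x}\\[4pt]
\rn{L-Seq}\ \frac{\ho\phi{t_1}{\phi'}\quad\ho{\phi'}{t_2}\psi}{\ho\phi{t_1;t_2}\psi}\qquad
\rn{L-Sum}\ \frac{\ho\phi{\alpha_i}{\phi_i}\quad\ho{\phi_i}{t_i}\psi\quad(i=1,2)}
{\ho\phi{\alpha_1.t_1+\alpha_2.t_2}\psi}\\[4pt]
\rn{L-While}\ \frac{\ho\phi b{\phi'}\quad\ho{\phi'}t\phi\quad\ho\phi{\lnot b}\psi}
{\ho\phi{\while bt}\psi}\qquad
\rn{L-Par}\ \frac{\ho{\phi_i}{t_i}{\psi_i}\quad(i=1,2)}
{\ho{\phi_1*\phi_2}{t_1\parallel t_2}{\psi_1*\psi_2}}\\[4pt]
\rn{L-Res}\ \frac{\Gamma,r:\chi\vdash\ho\phi{[r/w]t}\psi}
{\Gamma\vdash\ho{\phi*\chi}{\resource wt}{\psi*\chi}}\ (r\notin\dom\Gamma)\\[4pt]
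\rn{L-CR}\ \frac{\ho{\phi*\Gamma(r)}t{\psi*\Gamma(r)}}{\ho\phi{\with rt}\psi}\qquad
\rn{L-Frame}\ \frac{\ho\phi t\psi}{\ho{\phi*\phi'}t{\psi*\phi'}}\\[4pt]
\rn{L-Cons}\ \frac{\phi\Rightarrow\phi'\quad\ho{\phi'}t{\psi'}\quad\psi'\Rightarrow\psi}{\ho\phi t\psi}\qquad
\rn{L-Disj}\ \frac{\ho{\phi_i}t{\psi_i}\quad(i=1,2)}{\ho{\phi_1\lor\phi_2}t{\psi_1\lor\psi_2}}\\[4pt]
\rn{L-Conj}\ \frac{\ho{\phi_i}t{\psi_i}\quad(i=1,2)}{\ho{\phi_1\land\phi_2}t{\psi_1\land\psi_2}}
\ \bigl((\psi_1,\psi_2)\text{ is $\Gamma$-distributive}\bigr)\\[4pt]
\rn{L-Expansion}\ \frac{\Gamma\vdash\ho\phi t\psi}{\Gamma,\Gamma'\vdash\ho\phi t\psi}\qquad
\rn{L-Contraction}\ \frac{\Gamma,\Gamma'\vdash\ho\phi t\psi}{\Gamma\vdash\ho\phi t\psi}
\end{gather*}
\hrule
\caption{The rules. An omitted environment is $\Gamma$, and $x$ ranges over
locations.}
\label{fig:rules}
\end{figure}

These are the rules of \cite{hw}, with the requirement of precision replaced by
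the side condition on \rn{L-Conj}. We have also relaxed \rn{L-Act}, which in
\cite{hw} requires $\dom D_1\subseteq\dom D$ even when $D_1$ and $D$ are
incompatible. Every derivation that we construct meets that stronger
requirement, so our results hold for both versions. By Example \ref{exa:known},
each derivation of \cite{hw} is a derivation here.

\subsection{Ownership games}

We first record a run of a process together with the heaps through which it
passes. So that we can speak of events that are enabled but do not occur, the
record may also contain probes.

\begin{defi}[Trace]
A \emph{trace} of $t$ is a sequence $\tau=H_0\,x_1\,H_1\cdots x_n\,H_n$ of heaps
and steps. A step is a \emph{firing} $e$ or a \emph{probe} $?e$ of an event of
$\nsem t$, or an \emph{interference}. We require the following.
\begin{enumerate}
\item The firings form a control run. No firing comes after a probe, and each
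probed event is control-enabled after this run.
\item If $x_k$ fires or probes a heap event $e$ then $e^-\subseteq H_{k-1}$. If
it fires it then $H_k=(H_{k-1}\setminus e^-)\cdot e^+$. All other firings and
all probes have $H_k=H_{k-1}$.
\item For each scope, say for $r$, we have $r\notin\res(t)$. Among the firings
of its body there is no $\decl(r)$, and $\acq(r)$ and $\rel(r)$ alternate.
\end{enumerate}
The trace is \emph{complete} if its control run is.
\end{defi}

An interference may change the heap in any way. A complete trace has no probes.
We call $\acq(r)$ and $\rel(r)$ \emph{external} if $r\in\res(t)$.

Each phase of a trace that runs a subterm is a trace of that subterm. So is the
projection onto one side of a parallel composition, in which the steps of the
other side become interferences. By requirement 3, these operations do not
change which events are external, except that in the body of a scope for $r$
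the events on $r$ become external.

\begin{defi}[Ownership game]
Fix $\Gamma$, a trace $\tau$ and a formula $\theta$, the \emph{goal}. Eve and
Adam traverse $\tau$, maintaining a \emph{position}: a subheap of the current
heap, which is the part owned by the process. From position $P$, step $x_k$ is
played as follows.
\begin{itemize}
\item At an interference, Adam loses if $P\not\subseteq H_k$.
\item At a firing or probe of a heap event $e$, Eve loses if
$e^-\not\subseteq P$. Otherwise a firing leads to $(P\setminus e^-)\cdot e^+$.
\item At a firing or probe of an external $\rel(r)$, Eve chooses $E\subseteq P$
with $E\models\Gamma(r)$. A firing leads to $P\setminus E$.
\item At a firing of an external $\acq(r)$, Adam chooses
$E\subseteq H_k\setminus P$ with $E\models\Gamma(r)$. This leads to $P\cdot E$.
\end{itemize}
In all other cases the position is unchanged. A player who has no legal choice
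loses. If the end of $\tau$ is reached, Eve wins exactly when the position
satisfies $\theta$.
\end{defi}

To express races, we attach sets of locations $\inn(x)$ and $\out(x)$ to each
step. The \emph{core} of $r$ at a step is the set of current locations lying in
the domain of every model of $\Gamma(r)$ contained in the current heap. The set
$\inn(x)$ is $\dom e^-$ for a heap event $e$, and the core of $r$ for an
external $\rel(r)$. For a firing, $\out(x)$ is $\dom e^+$ for a heap event $e$,
and the core of $r$ for an external $\acq(r)$. For a probe, $\out(x)=\inn(x)$.
In the remaining cases the sets are empty. Whenever a play passes $x$, the
position before it contains the locations $\inn(x)$ and the position after it
contains $\out(x)$.

A trace is \emph{racy} if two adjacent steps $x_k,x_{k+1}$ fire or probe
control-independent events and $\out(x_k)\cap\inn(x_{k+1})\neq\emptyset$.

\begin{lem}\label{lem:transfer}
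For each complete trace $\tau$ there is a transfer $T_\tau$ over $\Gamma$ with
the following property. For every $\theta$ and $P\subseteq H_0$, Eve has a
winning strategy from $P$ for the goal $\theta$ iff $P\models T_\tau\theta$.
\end{lem}
\begin{proof}
Work backwards along $\tau$. If $\theta'$ describes the winning subheaps of
$H_k$, the winning subheaps of $H_{k-1}$ are described by
\[
\emp\gain{H_k}\theta',\qquad e^-*(e^+\gain{H_k}\theta'),\qquad
\Gamma(r)*\theta',\qquad\Gamma(r)\gain{H_k}\theta'
\]
for an interference, a heap event, an external release and an external
acquisition, respectively. For any other step they are described by $\theta'$.
\end{proof}

\subsection{Soundness and validity}

\begin{defi}[Validity in games]
Write $\Gamma\Vdash\ho\phi t\psi$ if, for every trace $\tau$ of $t$ and every
$P\subseteq H_0$ satisfying $\phi$, Eve has a winning strategy from $P$ for the
following goal: $\bot$ if $\tau$ is racy, $\psi$ if it is complete and not
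racy, and $\top$ otherwise.
\end{defi}

Thus on a racy trace Eve must show that Adam breaks the rules. Her strategy may
depend on the whole trace.

\begin{thm}[Soundness]\label{thm:game}
For any environment $\Gamma$, if $\Gamma\vdash\ho\phi t\psi$ then
$\Gamma\Vdash\ho\phi t\psi$.
\end{thm}
\begin{proof}
We show that each rule preserves $\Vdash$. This is immediate for \rn{L-Cons}
and \rn{L-Disj}. It holds for \rn{L-Expansion} and \rn{L-Contraction} because
validity depends only on the invariants of the resources in $\res(t)$.

\smallskip\noindent\rn{L-Act}, \rn{L-Alloc}, \rn{L-Dealloc}:
No trace is racy. If an event $e$ is fired or probed before Adam has lost, then
$P$ and $e^-$ lie in a common heap. The premise of \rn{L-Act}, or the
precondition of the axiom, gives $e^-\subseteq P$ and shows that
$(P\setminus e^-)\cdot e^+$ satisfies the postcondition.

\smallskip\noindent\rn{L-Frame}:
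Eve sets aside a subheap satisfying the frame and follows the strategy for the
premise on the rest. Each legal move of Adam is legal in the smaller position,
and each interference that he survives he also survives there.

\smallskip\noindent\rn{L-Seq}, \rn{L-Sum}, \rn{L-While}, \rn{L-CR}:
Cut the trace into phases and follow the strategy for each premise in turn. A
play that finishes a complete phase does so in a position satisfying the
precondition of the next. A probe of a guard is survived by the premise for
that guard. In \rn{L-CR}, Adam's choice gives a model of $\phi*\Gamma(r)$. The
body ends in a model of $\psi*\Gamma(r)$, which supplies Eve's choice at the
release. If the trace is racy then by Lemma \ref{lem:indep} some phase is racy,
and no play finishes that phase.

\smallskip\noindent\rn{L-Par}:
Split the initial position as $P_1\cdot P_2$ with $P_i\models\phi_i$. Eve
follows winning strategies on the two projections, keeping her position equal
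to the composite of the two positions. A legal acquisition for the composite is
legal for the side concerned. A heap event of one side has $e^-$ within that
side's position. It therefore leaves the other position inside the heap and
disjoint from $e^+$. Hence both plays continue for as long as the composite
play does.

A race within one side makes that projection racy. A race between the sides
cannot be passed, since between its two steps $\out(x_k)$ and $\inn(x_{k+1})$
would lie in disjoint positions. If a play reaches the end of a complete trace,
both projections are complete and the position satisfies $\psi_1*\psi_2$.

\smallskip\noindent\rn{L-Res}:
Let the trace declare $r$; there is nothing to prove before it does. Neither
$r$ nor the resource used in the premise occurs in $t$. Interchanging them, we
obtain winning strategies for the body with invariant $\chi$ for $r$. Eve keeps
her position in the form $Q\cdot I$, where $Q$ is a position in the game for
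the body. Initially $Q\models\phi$ and $I\models\chi$. When $\acq(r)$ fires,
she plays $I$ on Adam's behalf in that game and sets $I=\emptyset$. When
$\rel(r)$ fires, she sets $I$ to the model of $\chi$ chosen by her strategy.
These firings alternate, so the moves are legal, and neither changes
$Q\cdot I$. Other steps are played as for \rn{L-Frame}. A race in the trace is
a race in the body. When the body is complete no region in it is open, so
$I\models\chi$ and $Q\models\psi$.

\smallskip\noindent\rn{L-Conj}:
If the trace is racy or incomplete, the goal does not depend on the
postcondition and either premise suffices. Otherwise Lemma \ref{lem:transfer}
gives $P\models T_\tau\psi_1\land T_\tau\psi_2$. The side condition gives
$P\models T_\tau(\psi_1\land\psi_2)$, and the lemma gives the strategy.
\end{proof}

When $\res(t)=\emptyset$, call $\ho\phi t\psi$ \emph{true} if every complete
run of $\nsem t$, from a heap satisfying $\phi$ and with no current resources,
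ends in a heap satisfying $\psi$.

\section{Separation}

We now return from games to nets. For an environment $\Gamma$ of precise
invariants, the \emph{ownership net} $\osem t\Gamma$ of \cite[Section 4.1]{hw}
adds conditions that assign locations and resources to the \emph{process}, the
\emph{invariants} or \emph{others}. In a consistent marking, exactly the
current locations and resources have an owner, and it is unique. The resources
in $\dom\Gamma$ are current, and the resources owned by the invariants are the
available members of $\dom\Gamma$. Consistency is preserved along runs.

A \emph{synchronized event} is an event $e$ of $\nsem t$ with the following
additional requirements and effects.
\begin{itemize}
\item A heap event requires the process to own $\dom e^-$, and leaves it owning
$\dom e^+$.
\item For $r\in\dom\Gamma$, an event $\acq(r)$ is accompanied by a model $E$ of
$\Gamma(r)$, which must lie in the heap. It moves $r$ and $\dom E$ from the
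invariants to the process. An event $\rel(r)$ does the reverse.
\item The event $\decl(r)$ gives $r$ to the process. The remaining events on a
resource require the process to own it.
\end{itemize}
Apart from control conditions, its pre- and postconditions concern only the
locations and resources just named. \emph{Interference events} perform
arbitrary operations of the same kinds, with the others in place of the process
and with no control conditions.

A consistent marking \emph{satisfies $\phi$ in $\Gamma$} if the heap owned by
the process satisfies $\phi$, and the heap owned by the invariants is a
composite of one model of $\Gamma(r)$ for each available $r\in\dom\Gamma$. It
is \emph{violating} if some event is enabled in $\nsem t$ but has no enabled
synchronized version. The validity $\Gamma\models\ho\phi t\psi$ of \cite{hw}
says that, from any initial marking satisfying $\phi$ in $\Gamma$, no violating
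marking is reachable and every reachable terminal marking satisfies $\psi$ in
$\Gamma$.

\begin{defi}[{Separation \cite[Section 5]{hw}}]
A marking $M$ has the \emph{separation property} if the following hold for all
synchronized events $s_1,s_2$ that are control-independent but not independent.
\begin{enumerate}
\item If both are enabled at $M$, then they allocate the same location, declare
the same resource or acquire the same resource.
\item If $s_1$ and then $s_2$ can occur from $M$, then $s_1$ disposes of a
location that $s_2$ allocates, ends a resource that $s_2$ declares, or releases
a resource that $s_2$ acquires.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:book}
Let $\res(t)\subseteq\dom\Gamma$. Along any run of $\osem t\Gamma$ from an
initial marking satisfying $\phi$ in $\Gamma$:
\begin{enumerate}
\item the heap owned by the invariants is a composite of one model of
$\Gamma(r)$ for each available $r\in\dom\Gamma$;
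\item no resource in $\dom\Gamma$ is declared, at most one scope for any $r$ is
open, and while it is open $r$ is current and owned by the process;
\item at most one region for any $r$ is open, and while it is open $r$ is
unavailable and owned by the process.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on the run. By precision, an acquisition of $r\in\dom\Gamma$
removes exactly the model belonging to $r$, and a release adds one. No other
event touches the heap of the invariants. This gives 1. A declaration needs a
non-current resource and an acquisition needs an available one, so a second
scope or region cannot open. Interference cannot act on a resource owned by the
process. The process itself ends or releases a resource only by closing a scope
or region for it.
\end{proof}

In the next theorem the outermost environment is precise, because the ownership
net is defined for such environments. The invariants introduced by \rn{L-Res}
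are arbitrary. For $\Gamma=\emptyset$ no hypothesis of precision remains.

\begin{thm}[Separation]\label{thm:sep}
Suppose that $\Gamma\vdash\ho\phi t\psi$ and that the invariants in $\Gamma$
are precise. Then $\Gamma\models\ho\phi t\psi$, and every marking of
$\osem t\Gamma$ reachable from an initial marking satisfying $\phi$ in $\Gamma$
has the separation property. If $\Gamma=\emptyset$ then $\ho\phi t\psi$ is
true.
\end{thm}
\begin{proof}
We use only $\Gamma\Vdash\ho\phi t\psi$. Take a run to a marking $M$. By Lemma
\ref{lem:book} it determines a trace $\tau$, whose external events are the
acquisitions and releases by the process of resources in $\dom\Gamma$. The
heaps owned by the process form a play that reaches the end of $\tau$. By
precision this is the only play from its initial position, so Eve wins it. If
$M$ is terminal it therefore satisfies $\psi$ in $\Gamma$.

Let $e$ be enabled in $\nsem t$ at $M$. Eve also wins on $\tau$ extended by
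$?e$. Hence the process owns $e^-$ if $e$ is a heap event, and owns a model of
$\Gamma(r)$ if $e$ is an external $\rel(r)$. The other requirements for a
synchronized version of $e$ to be enabled follow from Lemma \ref{lem:book} and
consistency. So $M$ is not violating. For $\Gamma=\emptyset$, every run of
$\nsem t$ from a model of $\phi$ thus lifts to a run in which the process owns
the whole heap, and the triple is true.

For separation, let $s_1,s_2$ be as in either case of the definition, with
underlying events $e_1,e_2$. Let $M'$ be $M$ in case 1 and the marking after
$s_1$ in case 2. The events share a condition concerning a location or a
resource.

Suppose that it concerns a location $\ell$. At $M'$, this location is
non-current or is owned by the process or the invariants. If the process owns
it, then $\tau$ extended by $?e_1\,?e_2$ in case 1, or by $e_1\,e_2$ in case 2,
is racy. Adam does not lose the unique play on that trace, a contradiction. If
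$\ell$ is non-current, then $s_2$ allocates it, while $s_1$ allocates it in
case 1 and disposes of it in case 2. If the invariants own $\ell$, then $s_2$
acquires a resource whose model contains $\ell$, while $s_1$ acquires such a
resource in case 1 and releases one in case 2. The resources coincide, by
precision and Lemma \ref{lem:book}(1).

Suppose that it concerns a resource $r$. By Lemma \ref{lem:indep}, the distinct
events $e_1,e_2$ are both control-enabled at $M$. We apply Lemma
\ref{lem:book}(2,3).
\begin{itemize}
\item If $e_1$ is $\decl(r)$, no scope for $r$ is open and $r\notin\res(t)$. So
$e_2$ is $\decl(r)$, and we are in case 1.
\item If $e_1$ is $\fin(r)$, the body of the only open scope is complete. So
$e_2$ is $\decl(r)$, and we are in case 2.
\item Otherwise $r$ is current before and after $e_1$ and no $\fin(r)$ is
control-enabled, so both events are acquisitions or releases. If $e_2$ were a
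release, it would close the only open region. Then $e_1$ could be neither
another release nor an enabled acquisition. So $e_2$ is $\acq(r)$, and $e_1$ is
$\acq(r)$ in case 1 and $\rel(r)$ in case 2.\qedhere
\end{itemize}
\end{proof}

\section{Necessity}

Let $\X$ be a set of formul\ae{} and $\CC$ a set of pairs of formul\ae. The
logic $\Lg(\X,\CC)$ has the rules of Figure \ref{fig:rules}, with all
invariants drawn from $\X$ and with the side condition on \rn{L-Conj} replaced
by $(\psi_1,\psi_2)\in\CC$. We call it \emph{sound} if every triple that it
derives in the empty environment is true. This notion refers only to the runs
of programs, and not to any model of ownership.

\subsection{Realizing transfers}

A failure of distributivity gives Adam a winning strategy. To turn it into a
false judgement we need a \emph{proved} process that plays his part. Ownership
will be passed through one-place buffers in the style of \cite{ohearn}.

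\begin{defi}[Buffer]
The set $\X$ is \emph{closed under buffers} if it contains
\[
f\mapsto0\ \lor\ \bigl(f\mapsto1*(\chi\land\sub H)\bigr)
\]
whenever $\chi$ is a member of $\X$ or a single heap, $H$ is a heap and
$f\notin\dom H$.
\end{defi}

The precise formul\ae, the supported formul\ae{} and the set of all formul\ae{}
are closed under buffers. If $r$ has the invariant
$f\mapsto0\lor(f\mapsto1*\xi)$, define
\[
\pput=\with r{[f]=0;[f]:=1},\qquad\gget=\with r{[f]=1;[f]:=0}.
\]
In each term the guard selects one disjunct of the invariant, and the
assignment establishes the other. The rules other than \rn{L-Conj} therefore
give, for every $\theta$,
\begin{equation}\label{eq:buffer}
\ho{\theta*\xi}\pput\theta\qquad\text{and}\qquad\ho\theta\gget{\theta*\xi}.
\end{equation}

\begin{lem}\label{lem:realize}
If $\X$ is closed under buffers and $\Lg(\X,\CC)$ is sound, then every pair in
$\CC$ is $\X$-distributive.
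\end{lem}
\begin{proof}
Suppose that $(\psi_1,\psi_2)\in\CC$, and put $\psi=\psi_1\land\psi_2$. Suppose
that a heap $H_0$ satisfies $T\psi_1\land T\psi_2$ but not $T\psi$, for a
transfer $T=O_1\cdots O_n$ over $\X$. Let $H_k$ be the subscript of $O_k$ if it
has one, and $H_{k-1}$ otherwise. Since
$\chi\gain H\theta=\emp\gain H(\chi\gain H\theta)$, we may assume that each
$O_k$ has one of three forms:
\[
\text{(a) }\chi*(-);\qquad
\text{(b) }\chi\gain{H_k}(-)\text{ with }H_k=H_{k-1};\qquad
\text{(c) }\emp\gain{H_k}(-).
\]
For $0\le k\le n$, put $T_k=O_{k+1}\cdots O_n$ and
\[
\phi^i_k=\sub{H_k}\land T_k\psi_i,\qquad
\eta_k=\{Q\subseteq H_k\mid H_k\setminus Q\not\models T_k\psi\}.
\]
Then $H_0\models\phi_0^1\land\phi_0^2$ and $\emptyset\models\eta_0$. Choose
distinct locations $z,f_1,\ldots,f_n$ outside the domains of all the $H_k$. For
each $k$ we shall choose a formula $\xi_k$, and give a new resource $r_k$ the
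invariant $\beta_k=f_k\mapsto0\lor(f_k\mapsto1*\xi_k)$, a member of $\X$. Using
the operations of this buffer, we construct terms $u_k,v_k$ with
\[
\ho{\phi^i_{k-1}}{u_k}{\phi^i_k}\quad(i=1,2),\qquad
\ho{\eta_{k-1}*z\mapsto\any}{v_k}{\eta_k*z\mapsto\any}.
\]

In case (a), take $\xi_k=\chi\land\sub{H_k}$, $u_k=\pput$ and $v_k=\gget$.
Clearly $\phi^i_{k-1}\Rightarrow\phi^i_k*\xi_k$. Let $Q\models\eta_{k-1}$, and
let $E\models\xi_k$ be disjoint from $Q$. Since
$H_k\setminus Q\not\models\chi*T_k\psi$, we have
$H_k\setminus(Q\cdot E)\not\models T_k\psi$. So
$\eta_{k-1}*\xi_k\Rightarrow\eta_k$, and \eqref{eq:buffer} gives the triples.

In case (b), take the same $\xi_k$, with $u_k=\gget$ and $v_k=\pput$. Clearly
$\phi^i_{k-1}*\xi_k\Rightarrow\phi^i_k$. If $Q\models\eta_{k-1}$, there is a
model $E\subseteq Q$ of $\chi$ with $(H_k\setminus Q)\cdot E\not\models
T_k\psi$. So $\eta_{k-1}\Rightarrow\eta_k*\xi_k$, and again \eqref{eq:buffer}
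applies.

In case (c), put $K=H_{k-1}\setminus H_k$ and $K'=H_k\setminus H_{k-1}$. Let $m$
be the sequence that runs $[z]:=\ell;\dealloc z$ for each $\ell\in\dom K$, and
then $\alloc z;[z]=\ell;[\ell]:=v$ for each cell $\ell\mapsto v$ of $K'$. An
empty sequence is read as $\skp$. The triple
$\ho{K*z\mapsto\any}m{K'*z\mapsto\any}$ is derivable. Take
\[
\xi_k=K,\qquad u_k=\gget;\pput,\qquad v_k=\pput;\gget;m.
\]
A model of $\phi^i_{k-1}$ disjoint from $K$ lies in $H_k$, and so satisfies
$T_k\psi_i$. Hence $\phi^i_{k-1}*K\Rightarrow\phi^i_k*K$, which gives the
triple for $u_k$. If $Q\models\eta_{k-1}$, then $P=H_{k-1}\setminus Q$ lies in
$H_k$ and fails $T_k\psi$. Therefore $K\subseteq Q$, and
$(Q\setminus K)\cdot K'$ is the complement of $P$ in $H_k$. With
$\eta'=\{Q\setminus K\mid Q\models\eta_{k-1}\}$, we obtain
$\eta_{k-1}\Rightarrow\eta'*K$ and $\eta'*K'\Rightarrow\eta_k$. This gives the
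triple for $v_k$.

Let $u=u_1;\cdots;u_n$ and $v=v_1;\cdots;v_n$. We have $\ho{H_0}u{\psi_i}$ for
both $i$, so \rn{L-Conj} gives $\ho{H_0}u\psi$. Let $t$ be obtained from
$u\parallel v$ by replacing the $r_k$ with variables and declaring them. With
$\beta=\beta_1*\cdots*\beta_n$, the rules \rn{L-Par} and \rn{L-Res} give
\[
\emptyset\vdash\ho{H_0*z\mapsto\any*\beta}t{\psi*\eta_n*z\mapsto\any*\beta}.
\]
Run $t$ from $H_0$, together with $z$ and with all $f_k$ holding $0$. Execute
the pairs $u_k,v_k$ in order, following each $\pput$ by the $\gget$ of the other
process, and let each allocation return the location awaited. The run
terminates in $H_n$, together with $z$ and with all $f_k$ holding $0$. In this
heap the only model of $\beta_k$ is $f_k\mapsto0$. The postcondition would
therefore require $H_n=P\cdot Q$ with $P\models\psi$ and $Q\models\eta_n$,
contrary to the definition of $\eta_n$.
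\end{proof}

Buffers are not available if $\X$ consists, say, of a single formula. A process
may then be unable to discover which model of the invariant it has received. It
can nevertheless arrange to own any prescribed finite set of locations, and
overwrite them.

\begin{lem}[Overwriting]\label{lem:overwrite}
Let $\chi$ be satisfiable and let $K$ be a heap. There are a formula $\phi$, a
sequence $m$ of assignments and a heap $J$ with $K\cdot J$ defined such that:
\begin{enumerate}
\item $\ho{\phi*\chi}m{K*\mu}$ is derivable without \rn{L-Conj}, where $\mu$
says that there are at least $|J|$ cells;
\item $m$ takes some model of $\phi*\chi$ to $K\cdot J$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $L=\dom K$. Choose a model $E_0$ of $\chi$ that minimizes
$|L\cap\dom E_0|$ and, subject to this, $|E_0|$. Let $J$ be the part of $E_0$
outside $L$. Let $\phi$ say that the domain is $L\setminus\dom E_0$, and let
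$m$ assign to each location in $L$ its value in $K$.

If $E\models\chi$ is disjoint from a model of $\phi$, then
$L\cap\dom E\subseteq L\cap\dom E_0$. By the choice of $E_0$ these sets are
equal, and $E$ has at least $|J|$ cells outside $L$. So every model of
$\phi*\chi$ contains all of $L$ and at least $|J|$ other locations. This gives
1, where $\mu$ is the separating conjunction of $\top$ and $|J|$ copies of
$\lnot\emp$. For 2, use $E_0$.
\end{proof}

\begin{lem}\label{lem:single}
Suppose that $\Lg(\X,\CC)$ is sound and that $\CC$ is closed under transfers
over $\emptyset$. Then $\chi*(-)$ distributes over every pair in $\CC$, for
every $\chi\in\X$.
\end{lem}
\begin{proof}
Let $(\psi_1,\psi_2)\in\CC$ and $K\models(\chi*\psi_1)\land(\chi*\psi_2)$. Apply
Lemma \ref{lem:overwrite}, and put $H=K\cdot J$ and
$\psi_i'=\emp\gain H(J*\psi_i)$. Then $(\psi_1',\psi_2')\in\CC$.

Write $K=E_i\cdot P_i$ with $E_i\models\chi$ and $P_i\models\psi_i$. Suppose
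that $K\cdot J'$ is defined and $|J'|\ge|J|$. Then $P_i\cdot J'\subseteq H$
only if $J'=J$, so $P_i\cdot J'\models\psi_i'$. Hence
$K*\mu\Rightarrow\psi_i'*\chi$. The rules \rn{L-CR}, \rn{L-Conj} and \rn{L-Res}
now give
\[
\emptyset\vdash\ho{\phi*\chi}{\resource w{\with wm}}{(\psi_1'\land\psi_2')*\chi}.
\]
By soundness $H$ satisfies the postcondition. So $H=E\cdot P$, where
$E\models\chi$, $J\subseteq P$ and $P\setminus J\models\psi_1\land\psi_2$.
Removing $J$ gives $K\models\chi*(\psi_1\land\psi_2)$.
\end{proof}

\begin{thm}[Characterization]\label{thm:exact}
Suppose that $\X$ is closed under buffers, or that $\CC$ is closed under
transfers over $\X$. Then $\Lg(\X,\CC)$ is sound if, and only if, every pair in
$\CC$ is $\X$-distributive. When it is sound, its judgements satisfy Theorems
\ref{thm:game} and \ref{thm:sep}.
\end{thm}
\begin{proof}
If every pair is $\X$-distributive, each derivation of $\Lg(\X,\CC)$ obeys the
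side condition of Figure \ref{fig:rules}, and the two theorems apply. The
converse is Lemma \ref{lem:realize} under the first hypothesis. Under the
second it follows from Lemmas \ref{lem:single} and \ref{lem:onestep}.
\end{proof}

\subsection{Explicit criteria}

Precision says that compatible models of an invariant are equal. We obtain a
family of logics by replacing equality with a coarser relation.

\begin{defi}[Congruence]
A \emph{congruence} is a reflexive, symmetric relation $\approx$ on heaps that
relates only compatible heaps and has the following property. Whenever
$E\approx E'$, and $P\cdot E$ and $P'\cdot E'$ are defined and compatible,
\[
P\approx P'\quad\text{iff}\quad P\cdot E\approx P'\cdot E'.
\]
Let $\X_\approx$ consist of the formul\ae{} any two compatible models of which
are related. Let $\CC_\approx$ consist of the pairs $(\psi_1,\psi_2)$ for which
there are no $P_1\approx P_2$ with $P_1\models\psi_1\land\lnot\psi_2$ and
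$P_2\models\psi_2\land\lnot\psi_1$.
\end{defi}

Equality and compatibility are congruences. So are ``compatible and of the same
size'' and ``compatible and equal outside a given set of locations''. Note that
subheaps of a heap $K$ are related iff their complements in $K$ are, since
$K\approx K$.

\begin{thm}[Maximality]\label{thm:cong}
Let $\approx$ be a congruence, and let $\X$ and $\CC$ be arbitrary.
\begin{enumerate}
\item $\Lg(\X_\approx,\CC)$ is sound iff $\CC\subseteq\CC_\approx$.
\item $\Lg(\X,\CC_\approx)$ is sound iff $\X\subseteq\X_\approx$.
\end{enumerate}
Moreover, every pair in $\CC_\approx$ is $\X_\approx$-distributive.
\end{thm}
\begin{proof}
Let $\chi\in\X_\approx$, noting that this set includes the single heaps. Let
$(\psi_1,\psi_2)\in\CC_\approx$ and $Q_1\approx Q_2$.

Suppose that $Q_i=E_i\cdot P_i$ with $E_i\models\chi$ and $P_i\models\psi_i$.
Then $E_1\approx E_2$, so $P_1\approx P_2$, so some $P_i$ satisfies
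$\psi_1\land\psi_2$. Thus $(\chi*\psi_1,\chi*\psi_2)\in\CC_\approx$. Taking
$Q_1=Q_2$ shows that $\chi*(-)$ distributes over the pair.

Suppose instead that each $Q_i$ satisfies $\chi\gain H\psi_i$ but not
$\chi\gain H\psi_{3-i}$. There are then models $E_i$ of $\chi$ such that
$Q_i\cdot E_i\subseteq H$ satisfies $\psi_i\land\lnot\psi_{3-i}$. But
$Q_1\cdot E_1\approx Q_2\cdot E_2$, a contradiction. So $\CC_\approx$ is closed
under transfers over $\X_\approx$. Lemma \ref{lem:onestep} gives the final
claim, and Theorem \ref{thm:sep} gives both ``if'' directions.

For the converse in 1, observe that $\X_\approx$ is closed under buffers. Let
$P_1\approx P_2$ witness that a pair is outside $\CC_\approx$, and put
$K=P_1\cup P_2$. Then $\chi=(K\setminus P_1)\lor(K\setminus P_2)$ belongs to
$\X_\approx$, and $\chi*(-)$ fails to distribute over the pair at $K$. Apply
Lemma \ref{lem:realize}.

For the converse in 2, let $\chi\in\X$ have compatible models
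$E_1\not\approx E_2$, and put $K=E_1\cup E_2$. The pair of distinct single
heaps $(K\setminus E_1,K\setminus E_2)$ belongs to $\CC_\approx$, and
$\chi*(-)$ fails to distribute over it at $K$. Apply Lemma \ref{lem:single}.
\end{proof}

\begin{cor}\label{cor:forms}\leavevmode
\begin{enumerate}
\item With arbitrary invariants, the logic is sound iff \eqref{eq:free} is
unsatisfiable for every permitted pair. Such pairs are $\Gamma$-distributive
for every $\Gamma$.
\item With unrestricted conjunction, the logic is sound iff every permitted
invariant is precise. If one is not, a proved process fails the separation
property.
\item With conjunction of exactly the pairs of intuitionistic formul\ae, the
logic is sound iff every permitted invariant is supported.
\end{enumerate}
\end{cor}
\begin{proof}
Part 1 and the equivalence in 2 are Theorem \ref{thm:cong} for compatibility
and equality. For the rest of 2, let $\chi$ have compatible models $E_1,E_2$
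with a cell $c=\ell\mapsto v$ in $E_2\setminus E_1$. Apply Lemma
\ref{lem:overwrite} to $K=E_1\cup E_2$. The formula $K*\mu$ implies both
$\chi*(c*\top)$ and $\chi*\lnot(c*\top)$. So $\resource w{\with wm}$ has the
postcondition $\bot$, although it terminates from a model of $\phi*\chi$. It
may be followed, provably, by $[\ell]:=0\parallel[\ell]:=1$.

Sufficiency in 3 follows from Example \ref{exa:known}. If $\chi$ is not
supported, some heap $K$ contains distinct minimal models $E_1,E_2$. Put
$\psi_i=(K\setminus E_i)*\top$. Then $K\models\chi*\psi_i$ for both $i$, whereas
$K\models\chi*(\psi_1\land\psi_2)$ would require a model inside $E_1\cap E_2$.
Apply Lemma \ref{lem:single}.
\end{proof}

We finish with two examples concerning the form of Theorem \ref{thm:exact}. The
first shows that distributivity over the invariants and their separating
conjunction does not imply the side condition. The second shows that the
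closure hypothesis cannot simply be deleted.

\begin{exa}
Let $x,y,a,b$ be cells at distinct locations, and write heaps by juxtaposition.
Put $\chi=x\lor y$, $\chi'=a\lor b$ and
\[
\psi_1=xa\lor xb\lor yb,\qquad\psi_2=xa\lor ya\lor yb.
\]
Each of $\chi$, $\chi'$ and $\chi*\chi'$ distributes over this pair. Indeed, a
failure needs a heap that leaves both $xb$ and $ya$ as remainders. This happens
only for $\chi*\chi'$ and $H=xyab$, which also leaves $xa$. However, the
transfer $\chi*(\chi'\gain H(-))$ fails to distribute at $xy$. Eve achieves
$\psi_1$ by keeping $x$ and $\psi_2$ by keeping $y$, but Adam can answer $x$
with $b$ and $y$ with $a$.
\end{exa}

\begin{exa}\label{exa:closure}
Let $\chi$ say that the heap has exactly one cell, and let
$\CC=\{(\ell\mapsto0,\ell'\mapsto0)\}$ with $\ell\neq\ell'$. The operator
$\chi*(-)$ does not distribute over this pair, yet $\Lg(\{\chi\},\CC)$ is
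sound. We check that its conjunction rule preserves $\Vdash$; only complete
traces matter.

Given such a trace and an initial position $Q_0$, compute $Q_1,Q_2,\ldots$ by
applying the heap firings alone. Stop if a heap firing has
$e^-\not\subseteq Q_{k-1}$ or an interference has $Q_{k-1}\not\subseteq H_k$.
If we stop at an interference, Eve wins for any goal by releasing only cells
received from Adam.

The other cases contradict the premises. Add sufficiently many fresh cells to
all heaps of the trace, and let Adam supply a new one at each acquisition.
Positions then lie within $Q_k$ together with the fresh cells, so Adam does not
lose while $Q_k$ is defined. If we stopped at a heap firing, Eve loses. If we
did not stop, a winning play for either premise ends with no fresh cell.
Releases and acquisitions are equal in number, so only fresh cells were
released and the play ends in $Q_n$. But $Q_n$ cannot satisfy both
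postconditions.
\end{exa}

\section{Expressiveness}\label{sec:example}

One might suspect that the new instances of the conjunction rule could always
be avoided by a better choice of invariants. We show that they cannot. Let
$\Lg_0$ be the logic with arbitrary invariants in which \rn{L-Conj} may be used
when all invariants in $\Gamma$ are precise, or when all are supported and both
postconditions are intuitionistic. It combines the earlier restrictions, and by
Example \ref{exa:known} it is contained in the logic of Figure \ref{fig:rules}.

\begin{lem}\label{lem:causal}
For a judgement of $\Lg_0$ and a given initial position, Eve's winning
strategies can be chosen so that, uniformly in the trace, each move depends
only on the trace and the play up to that move.
\end{lem}
\begin{proof}
In the proof of Theorem \ref{thm:game}, every construction except that for
\rn{L-Conj} preserves this property. For \rn{L-Conj}, let Eve always choose the
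least model of the invariant in her position. In the precise case this is her
only move. In the supported case the goal is intuitionistic, so by backward
induction the winning positions at each stage are closed upwards among subheaps
of the current heap. The least model leaves the largest position. In both cases
the strategy wins whenever any strategy does.
\end{proof}

Take distinct locations $a_1,a_2,b_1,b_2$, and put
$A=a_1\mapsto\any*a_2\mapsto\any$ and $B=b_1\mapsto\any*b_2\mapsto\any$. Writing
$\langle u\rangle$ for $\with wu$ and associating sequences to the right,
define
\begin{align*}
p_i&=[b_i]:=0;\ \langle[a_1]:=1;[a_2]:=1\rangle;\ [b_i]:=0\\
q_i&=[a_i]:=0;\ \langle[b_1]:=1;[b_2]:=1\rangle;\ [a_i]:=0\\
g&=\langle[a_1]:=0;[a_2]:=0;[b_1]:=0;[b_2]:=0\rangle;\ \langle[b_2]:=[a_1]\rangle\\
c&=([b_1]=[b_2]).\skp+([b_1]\neq[b_2]).([b_1]:=0\parallel[b_1]:=1)\\
t&=\resource w{(p_1\parallel p_2);\ \langle\skp\rangle;\ (q_1\parallel q_2);\ (g;c)}.
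\end{align*}

\begin{prop}
The judgement $\emptyset\vdash\ho{A*B}t\top$ is derivable by the rules of
Figure \ref{fig:rules}, but not in $\Lg_0$.
\end{prop}
\begin{proof}
Throughout, we substitute $r$ for $w$ in the subterms. Take the invariant
$A\lor B$. A process that owns some $b_i$ must receive $A$, and one that owns
some $a_i$ must receive $B$. This gives $\ho B{p_1\parallel p_2}B$,
$\ho B{\langle\skp\rangle}A$ and $\ho A{q_1\parallel q_2}A$. Between the two
regions of $g$ we may keep either the $b_i$ or the $a_i$, holding $0$. The two
choices give
\[
\ho Ag{b_1\mapsto0*b_2\mapsto\any}\qquad\text{and}\qquad
\ho Ag{b_1\mapsto\any*b_2\mapsto0}.
\]
Both postconditions imply the precise formula $B$, so by Corollary
\ref{cor:forms}(1) they may be conjoined. The second guard of $c$ then has
postcondition $\bot$, and the judgement follows.

Now suppose that it is derivable in $\Lg_0$. Consider the rules that leave the
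term unchanged. If a heap satisfies the precondition of the conclusion of such
a rule, some subheap satisfies the precondition of one of its premises. So we
can always follow a derivation upwards to the rule for the outermost construct.
Doing so for $t$ yields an invariant $\chi$.

Say that $u$ is \emph{provable from $P$} if $\Lg_0$ derives some
$r:\chi\vdash\ho\phi u\psi$ with $P\models\phi$. Say that $u$ is \emph{covered}
if this holds for some $P$ for which there is $I\models\chi$ with $P\cdot I$
defined and with domain among our four locations. The body of $t$ is covered.
If $u_1;u_2$ is covered, then so is $u_1$. So also is $u_2$, provided that
$u_1$ can terminate from every heap on the four locations. To see this, play a
terminating run without interference, letting Adam supply $I$ and thereafter
whatever Eve last released. Hence $p_1\parallel p_2$, $q_1\parallel q_2$ and
$g;c$ are covered.

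The first of these gives a heap $P_1\cdot P_2\cdot I$ within the four
locations, with $p_i$ provable from $P_i$ and $I\models\chi$. Consider the
games for $p_i$. The first assignment forces $b_i\in\dom P_i$. Adam may supply
$I$, so $a_1,a_2\in\dom(P_i\cdot I)$ for both $i$. Therefore
$\dom I=\{a_1,a_2\}$ and $\dom P_i=\{b_i\}$. On a suitable trace Adam may supply
any model of $\chi$ that omits $b_i$. Consequently,
\begin{equation}\label{eq:forced}
\text{every model of $\chi$ contains both $a_1,a_2$ or both $b_1,b_2$.}
\end{equation}
In the play where he supplies $I$, Eve must keep $b_i$ at the release, because
of the last assignment. By \eqref{eq:forced} she releases
$\{a_1\mapsto1,a_2\mapsto1\}$, which is therefore a model of $\chi$. The same
argument for $q_1\parallel q_2$ shows that $\{b_1\mapsto1,b_2\mapsto1\}$ is a
model.

Finally, take strategies for $g;c$ as in Lemma \ref{lem:causal}. Run the first
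region of $g$ without interference, with Adam supplying the model given by the
covering. Eve releases some $E$, chosen independently of the rest of the trace.
By \eqref{eq:forced}, $E$ contains one of the two pairs of locations. Continue
with an interference that sets this pair to $1$, and let Adam supply the pair
at the next acquisition. He loses at neither step. Whichever pair it is, the
second region leaves different values in $b_1$ and $b_2$. The trace can then
continue through the second branch of $c$, which makes it racy. So Eve loses, a
contradiction.
\end{proof}

\section{Related work and conclusions}

The net semantics, the ownership net and the separation property are due to
Hayman and Winskel \cite{hw}. Their soundness and separation theorems are the
case of Theorem \ref{thm:sep} in which every invariant in the derivation is
precise. The soundness of imprecise invariants without conjunction is due to
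Gotsman, Berdine and Cook \cite{gbc} and Vafeiadis \cite{vafeiadis}. Corollary
\ref{cor:forms}(1) says exactly how much of the rule can be restored to that
logic. In parts 2 and 3 of the corollary, sufficiency was known
\cite{oyr,brookes}. What we add is necessity for each individual invariant,
where Reynolds' example treats one.

The connection between precision and the distribution of $*$ over $\land$ is
well known. O'Hearn, Yang and Reynolds \cite{oyr} also show, for the sequential
hypothetical frame rule, that precision may be required either of the invariant
or of the preconditions of the procedures. That is the closest precedent we
know for moving the requirement away from the invariants.

Playing an ownership game over a fixed trace is the idea of Melli\`es and
Stefanesco \cite{ms17}, who obtain race freedom in an asynchronous refinement
of their model \cite{ms18}. They keep precision as the side condition on
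conjunction. Our treatment of the other rules follows the pattern of
\cite{brookes,vafeiadis,ms17}. What is new in the soundness proof is the use
made of strategies that depend on the future of the trace, in the spirit of
prophecy variables \cite{al}, together with the condition under which they can
be combined.

As in \cite{hw}, we have not treated stack variables, auxiliary variables or
permissions, and the comparison in Section \ref{sec:example} is between logics
without them. Two questions remain. When neither closure property holds, our
condition is still sufficient, but Example \ref{exa:closure} shows that it need
not be necessary, and we have no exact criterion. Also, we have characterized
soundness and shown that it entails separation under either closure property.
Except for unrestricted conjunction, we have not determined when separation
survives in a logic whose postconditions may be false.

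\begin{thebibliography}{10}

\bibitem{al} M.~Abadi and L.~Lamport.
The existence of refinement mappings.
\emph{Theoretical Computer Science} 82(2):253--284, 1991.

\bibitem{brookes} S.~Brookes.
A semantics for concurrent separation logic.
\emph{Theoretical Computer Science} 375:227--270, 2007.

\bibitem{gbc} A.~Gotsman, J.~Berdine and B.~Cook.
Precision and the conjunction rule in concurrent separation logic.
In \emph{MFPS XXVII}, ENTCS 276, 2011.

\bibitem{hw} J.~Hayman and G.~Winskel.
Independence and concurrent separation logic.
\emph{Logical Methods in Computer Science} 4(1:6):1--68, 2008. arXiv:0802.0820.

\bibitem{hoare} C.~A.~R. Hoare.
Towards a theory of parallel programming.
In \emph{Operating Systems Techniques}. Academic Press, 1972.

\bibitem{ms17} P.-A. Melli\`es and L.~Stefanesco.
A game semantics of concurrent separation logic.
In \emph{MFPS XXXIII}, 2017. arXiv:1710.02332.

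\bibitem{ms18} P.-A. Melli\`es and L.~Stefanesco.
An asynchronous soundness theorem for concurrent separation logic.
In \emph{LICS}, 2018. arXiv:1807.08117.

\bibitem{ohearn} P.~W. O'Hearn.
Resources, concurrency and local reasoning.
\emph{Theoretical Computer Science} 375:271--307, 2007.

\bibitem{oyr} P.~W. O'Hearn, H.~Yang and J.~C. Reynolds.
Separation and information hiding.
In \emph{POPL}, pages 268--280, 2004.

\bibitem{vafeiadis} V.~Vafeiadis.
Concurrent separation logic and operational semantics.
In \emph{MFPS XXVII}, ENTCS 276:335--351, 2011.

\end{thebibliography}
\end{document}
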